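\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\cF{{\mathcal F}}
\def\a{{\boldsymbol a}}
\def\b{{\boldsymbol b}}
\def\c{{\boldsymbol c}}
\def\e{{\boldsymbol e}}
\def\u{{\boldsymbol u}}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\0{{\boldsymbol 0}}
\def\tS{\widetilde{S}}

\title[Noetherian rings of differential operators]
{A short proof that rings of differential operators of affine
semigroup algebras are right Noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
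Saito and Takahashi proved that every affine semigroup algebra in
characteristic zero has a right Noetherian ring of differential operators.
We give a short proof of their theorem in its full generality. It rests on
passing to a subsequence and on the finiteness of the set of associated primes
of a polynomial ideal. Finite generation of the ring then follows as a
corollary. With the same method we prove their conjecture characterizing the
left Noetherian property.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ of characteristic zero and a finite subset $A$ of $\Z^d$.
This paper concerns chain conditions in the ring $D(K[\N A])$ of differential
operators of the semigroup algebra $K[\N A]$.

The ring of differential operators of a singular affine variety can fail to be
Noetherian, as the cubic cone of Bernstein, Gel'fand and Gel'fand \cite{BGG}
shows. Toric varieties behave better. The ring $D(K[\N A])$ is Noetherian when
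$\N A$ is normal, by Jones \cite{Jones} and Musson \cite{Musson94}, and more
generally when $\N A$ is scored, by Saito and Traves \cite{STr1,STr2}, who also
showed that it is always a finitely generated algebra. Saito and Takahashi
\cite[Theorem 5.10]{STa} proved that it is right Noetherian for every $A$.
Their theorem covers a larger class of rings $D(S)$, where $S$ is obtained from
a scored set $S_c$ by deleting finitely many cosets of face lattices. We call
these cosets the holes of $S$.

The proof in \cite{STa}, the only one known to us, is an induction on the
number of holes by means of a lemma of Robson. It requires that the associated
graded ring of $D(S_c)$ be finitely generated and that $D(S_c)$ be a finite
right $D(S)$-module; both facts come from extending the arguments of
\cite[Sections 5 and 6]{STr2}. It then filters certain subquotients of $D(S_c)$
by comparing two preorders.

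We prove the same theorem (Theorem \ref{thm:right}) without any of these steps.
Given a sequence of homogeneous operators, we translate $S$ by their degrees.
Along a subsequence, each hole either stays fixed or moves through pairwise
disjoint affine subspaces. When we try to express one operator through its
predecessors, the fixed holes impose no condition. The moving holes do no harm
either, because they eventually avoid the associated primes of a single ideal
in a polynomial ring.

Finite generation of $D(S)$ is now a quick consequence
(Corollary \ref{cor:fg}). The argument also applies to left ideals, where it
proves \cite[Conjecture 7.9]{STa} (Theorem \ref{thm:left}). Saito and Takahashi
had shown that their combinatorial condition is necessary for the left
Noetherian property, and that it is sufficient in several cases, including
$d\leq 2$.

Some ingredients are borrowed. The description of homogeneous operators goes
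back to \cite{Musson87,Jones,STr1}. The decomposition into holes is that of
\cite[Proposition 3.4]{STr2}; see also \cite{Katthan}. Products of linear forms
like our $p_n$, and the sorting of facets according to whether a degree is very
positive, very negative or bounded on them, appear in \cite{STr2,STa}. That
finiteness conditions on the translates of a subvariety control Noetherian
properties is familiar from the work of Rogalski \cite{Rogalski}, Sierra
\cite{Sierra} and Reynolds \cite{Reynolds} on idealizers, and
Lemma \ref{lem:ass} is an elementary statement in that spirit; compare
especially \cite[Theorem 1.4]{Reynolds}. Beyond textbook material, we quote only
two general facts, both also used in \cite{STa}: differential operators may be
computed inside the Laurent polynomial ring, and the Noetherian property may be
tested on graded ideals.

Section \ref{sec:rings} contains the notation and two lemmas about the sets
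$S$. The main theorem is proved in Section \ref{sec:right}. The remaining
sections are not needed for that proof: Section \ref{sec:fg} deduces finite
generation, and Section \ref{sec:left} treats left ideals.

\section{Rings of Differential Operators}
\label{sec:rings}

In this section we define the rings $D(S)$ and the class of sets $S$ that we
shall consider.

Let $K[\Z^d]=K[t_1^{\pm1},\ldots,t_d^{\pm1}]$, $s_j=t_j\partial/\partial t_j$
and $K[s]=K[s_1,\ldots,s_d]$. The differential operators on $K[\Z^d]$ form the
$\Z^d$-graded domain $D(\Z^d)=\bigoplus_{\a}K[s]t^\a$, in which $f(s)$
multiplies the monomial $t^\x$ by $f(\x)$. For $S\subseteq\Z^d$, let $K[S]$ be
the span of the $t^\x$ with $\x\in S$, and let
$$
D(S):=\{P\in D(\Z^d)\,:\,P(K[S])\subseteq K[S]\}.
$$
We call $S$ an {\it $\N A$-set} if $S+\N A\subseteq S$. Replacing $\Z^d$ by
$\Z A$, we assume that $\Z A=\Z^d$. Then, for a nonempty finitely generated
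$\N A$-set $S$, the ring $D(S)$ is the ring of differential operators of the
$K[\N A]$-module $K[S]$ (see \cite[Lemma 2.7]{SS}). In particular
$D(\N A)=D(K[\N A])$.

The subring $D(S)$ is graded, because the homogeneous components of an operator
send a monomial to multiples of distinct monomials. Write
$\I(X)\subseteq K[s]$ for the vanishing ideal of $X\subseteq K^d$. Since
$t^{-\b}f(s)t^\a$ sends $t^{\x-\a}$ to $f(\x)t^{\x-\b}$, we have
\begin{equation}
\label{eq:member}
t^{-\b}f(s)t^\a\in D(S)
\iff
f\in\I\bigl((\a+S)\setminus(\b+S)\bigr).
\end{equation}
The following general fact lets us work with homogeneous operators only.

\begin{proposition}[{\cite{CQ}; see also \cite[Proposition 2.1]{Reynolds}}]
\label{prop:graded}
A $\Z^d$-graded ring whose graded right (left) ideals are all finitely
generated is right (left) Noetherian.
\end{proposition}

Let $\cF$ be the set of facets of the cone $C=\R_{\geq0}A$. For
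$\sigma\in\cF$, let $F_\sigma$ be the linear form that vanishes on $\sigma$, is
nonnegative on $C$, and maps $\Z^d$ onto $\Z$. We also view $F_\sigma$ as an
element of $K[s]$. For a face $\tau$, let $L_\tau=\Z(A\cap\tau)$, and let
$K\tau\subseteq K^d$ be its linear span. Thus $L_\tau$ has finite index in
$\Z^d\cap K\tau$, the monoid $\N(A\cap\tau)$ is Zariski dense in $K\tau$, and
$A\cap K\tau=A\cap\tau$. Let $\u_\tau$ be the sum of the elements of
$A\cap\tau$. Then $F_\sigma(\u_\tau)$ is zero if $\sigma\supseteq\tau$, and
positive otherwise.

For $S\subseteq\Z^d$, put
$$
S_c:=\{\x\in\Z^d\,:\,F_\sigma(\x)\in F_\sigma(S)
\text{ for all }\sigma\in\cF\}.
$$
We call a nonempty set $S$ {\it admissible} if each $F_\sigma(S)$ is bounded
below and contains all large integers, and
\begin{equation}
\label{eq:holes}
S=S_c\setminus\bigcup_{i=1}^r(\b_i+L_{\tau_i})
\end{equation}
for some $\b_i\in\Z^d$ and faces $\tau_i$. These faces are proper, as
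$S\neq\emptyset$. The cosets $\b_i+L_{\tau_i}$ are the {\it holes} of $S$, and
we write $X_i:=\b_i+K\tau_i$ for their Zariski closures.

Each $F_\sigma(\N A)$ is a submonoid of $\N$ generating $\Z$, so it contains all
large integers. Hence the condition on $F_\sigma(S)$ holds for every nonempty
finitely generated $\N A$-set. The sets in \cite[Theorem 5.10]{STa} are by
definition those of the form \eqref{eq:holes} for which $S_c$ is such an
$\N A$-set. They are admissible, since $F_\sigma(S)=F_\sigma(S_c)$. For
completeness we include the usual proof that $\N A$ is among them.

\begin{lemma}[{cf. \cite[Proposition 3.4]{STr2}}]
\label{lem:admissible}
Every nonempty finitely generated $\N A$-set $S$ is admissible.
\end{lemma}

\begin{proof}
The $\N A$-set $S_c$ lies in a translate of $C\cap\Z^d$, which is a finitely
generated $\N A$-set by Gordan's lemma. So $K[S_c]/K[S]$ is a finitely generated
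$\Z^d$-graded $K[\N A]$-module. It has a finite filtration whose factors are
shifts of quotients of $K[\N A]$ by graded primes, that is, shifts of rings
$K[\N(A\cap\tau)]$. Thus $S_c\setminus S$ is a finite union of sets
$\b_i+\N(A\cap\tau_i)$. If $\b_i+\x-\y\in S$ with $\x,\y\in\N(A\cap\tau_i)$,
then $\b_i+\x\in S$, which is false. Hence $\b_i+L_{\tau_i}$ misses $S$, and
\eqref{eq:holes} holds.
\end{proof}

From now on $S$ is an admissible set with a given expression \eqref{eq:holes}.

\begin{lemma}
\label{lem:dense}
Let $\sigma\in\cF$ and $\x\in\Z^d$. Suppose that
$F_\sigma(\x)\in F_\sigma(S)$ and that $\x$ lies in no hole with
$\tau_i=\sigma$, as is the case for $\x\in S$. Then $S\cap(\x+L_\sigma)$ is
Zariski dense in the hyperplane $\x+K\sigma$.
\end{lemma}

\begin{proof}
For large $N$, the set $Y=\x+N\u_\sigma+\N(A\cap\sigma)$ lies in $S_c$. It is
dense in the hyperplane, and it misses the holes with $\tau_i=\sigma$. Each
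other hole meets the hyperplane inside a proper affine subspace. As the
hyperplane is irreducible, $Y\cap S$ is still dense.
\end{proof}

\section{Right Noetherian Property}
\label{sec:right}

In this section we prove the main theorem, after one lemma on commutative rings
and one on sequences in $\Z^d$.

\begin{lemma}
\label{lem:ass}
Let $H_1,H_2,\ldots$ be ideals of a commutative Noetherian ring $R$, and
suppose that each prime ideal contains $H_n$ for only finitely many $n$. Then,
for any $g_1,g_2,\ldots\in R$, we have $g_n\in\sum_{m<n}g_mH_m$ for all large
$n$.
\end{lemma}

\begin{proof}
Put $J=\sum_{m\geq1}g_mH_m$. For large $n$, we have $J=\sum_{m<n}g_mH_m$, and
$H_n$ lies in none of the finitely many associated primes of $R/J$. Then $H_n$
annihilates no nonzero element of $R/J$. Since $g_nH_n\subseteq J$, we get
$g_n\in J$.
\end{proof}

By admissibility we can fix $M\geq1$ such that
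\begin{equation}
\label{eq:M}
k+F_\sigma(S)\subseteq
F_\sigma(S)\setminus\{F_\sigma(\b_1),\ldots,F_\sigma(\b_r)\}
\qquad(k\geq M,\ \sigma\in\cF).
\end{equation}

\begin{lemma}
\label{lem:subseq}
Let $\a_1,\a_2,\ldots\in\Z^d$. After passing to a subsequence and then setting
$\a_0=\0$, we may assume the following.
\begin{enumerate}
\item[{\rm (1)}]
There is a partition $\cF=\cF_+\sqcup\cF_0\sqcup\cF_-$ such that
$\pm F_\sigma(\a_n-\a_m)\geq M$ for $\sigma\in\cF_\pm$ and $0\leq m<n$, while
$F_\sigma(\a_1)=F_\sigma(\a_2)=\cdots$ for $\sigma\in\cF_0$.
\item[{\rm (2)}]
Each index $i\leq r$ is either {\rm fixed}, meaning that
$\a_n-\a_m\in L_{\tau_i}$ for all $1\leq m<n$, or {\rm moving}, meaning that
$\a_n-\a_m\notin K\tau_i$ for all $1\leq m<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each alternative passes to subsequences, so we may treat one $\sigma$ or one
$i$ at a time. A sequence of integers has a subsequence that is constant or
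tends to $\pm\infty$, and thinning it further gives (1). The classes of the
$\a_n$ modulo $K\tau_i$ can be made either pairwise distinct or all equal. In
the second case the $\a_n$ lie in finitely many classes modulo $L_{\tau_i}$, and
we keep one class that occurs infinitely often. This gives (2).
\end{proof}

For such a sequence we write
$$
S_n:=\a_n+S,\qquad V_n^\sigma:=F_\sigma(S_n)\qquad(n\geq0).
$$
In particular $S_0=S$. Every difference $V_n^\sigma\setminus V_m^\sigma$ is
finite.

\begin{theorem}
\label{thm:right}
The ring $D(S)$ is right Noetherian for every admissible set $S$. In
particular, $D(K[\N A])$ is right Noetherian.
\end{theorem}

\begin{proof}
Suppose not. By Proposition \ref{prop:graded}, there are homogeneous operators
$P_n=f_n(s)t^{\a_n}\in D(S)$ $(n\geq1)$ with
$P_n\notin\sum_{m<n}P_mD(S)$ for all $n$. This property passes to subsequences,
so we may assume that the $\a_n$ are as in Lemma \ref{lem:subseq}. By
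\eqref{eq:M},
\begin{equation}
\label{eq:nested}
\begin{aligned}
&V_0^\sigma\subseteq V_1^\sigma\subseteq V_2^\sigma\subseteq\cdots
&&\text{if $\sigma\in\cF_-$},\\
&V_1^\sigma\supseteq V_2^\sigma\supseteq\cdots
&&\text{if $\sigma\notin\cF_-$}.
\end{aligned}
\end{equation}
Define polynomials $p_n$ and ideals $H_n$ of $K[s]$ by
$$
p_n:=\prod_{\sigma\in\cF_-}\ \prod_{k\in V_n^\sigma\setminus V_0^\sigma}
(F_\sigma-k),
\qquad
H_n:=\prod_{i\text{ moving}}\I(\a_n+X_i).
$$

First, $p_n$ divides $f_n$. Indeed, $f_n$ vanishes on $S_n\setminus S_0$ by
\eqref{eq:member}. For $k\in V_n^\sigma\setminus V_0^\sigma$, this set contains
$S_n\cap F_\sigma^{-1}(k)$, which is dense in the hyperplane $F_\sigma=k$ by
Lemma \ref{lem:dense}. These hyperplanes are distinct, so $f_n=p_ng_n$ for some
$g_n\in K[s]$.

Second, let $1\leq m<n$. By \eqref{eq:nested}, $p_n/p_m$ is the product of the
$F_\sigma-k$ with $\sigma\in\cF_-$ and $k\in V_n^\sigma\setminus V_m^\sigma$.
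We claim that
\begin{equation}
\label{eq:key}
(p_n/p_m)H_m\subseteq\I(S_n\setminus S_m).
\end{equation}
Let $\x\in S_n\setminus S_m$. If $F_\sigma(\x)\notin V_m^\sigma$ for some
$\sigma$, then $\sigma\in\cF_-$ by \eqref{eq:nested}, and $p_n/p_m$ vanishes at
$\x$. Otherwise $\x-\a_m$ lies in $S_c\setminus S$, hence in a hole
$\b_i+L_{\tau_i}$. The point $\x-\a_n\in S$ is not in that hole, so $i$ is
moving, and $H_m$ vanishes at $\x$. This proves \eqref{eq:key}.

Finally, for a moving $i$, the spaces $\a_n+X_i$ $(n\geq1)$ are distinct and
parallel, so their ideals are pairwise comaximal. A prime ideal therefore
contains $H_n$ for at most $r$ values of $n$. By Lemma \ref{lem:ass}, for some
$n$ we can write $g_n=\sum_{m<n}g_mh_m$ with $h_m\in H_m$. Put
$q_m=(p_n/p_m)h_m$. Then $f_n=\sum_{m<n}f_mq_m$, that is,
$$
P_n=\sum_{m<n}P_m\cdot t^{-\a_m}q_m(s)t^{\a_n}.
$$
By \eqref{eq:key} and \eqref{eq:member}, each $t^{-\a_m}q_m(s)t^{\a_n}$ belongs
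to $D(S)$. This contradicts the choice of $P_n$. The assertion about $\N A$
follows from Lemma \ref{lem:admissible}.
\end{proof}

\section{Finite Generation}
\label{sec:fg}

In this section we recover the finite generation theorem of \cite{STr2}, in the
form of \cite[Theorem 3.6 (2)]{STa}.

\begin{corollary}
\label{cor:fg}
For every admissible set $S$, the $K$-algebra $D(S)$ is finitely generated.
\end{corollary}

\begin{proof}
Let $|\a|$ be the $\ell^1$-norm. Call $\a\neq\0$ essential if some operator in
$D(S)_\a$ lies outside the subalgebra generated by the $D(S)_\c$ with
$|\c|<|\a|$. Each $D(S)_\a$ is a finitely generated module over $D(S)_\0=K[s]$,
so it is enough to show that only finitely many degrees are essential.

If not, there is a sequence of distinct essential degrees $\a_n$ in one closed
orthant along which the absolute value of each coordinate is nondecreasing. For
$m<n$, both $|\a_m|$ and $|\a_n-\a_m|$ are then less than $|\a_n|$. But
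Theorem \ref{thm:right} gives
$D(S)_{\a_n}\subseteq\sum_{m<n}D(S)_{\a_m}D(S)_{\a_n-\a_m}$ for large $n$, so
$\a_n$ is not essential.
\end{proof}

\section{Left Noetherian Property}
\label{sec:left}

In this section we determine the admissible sets $S$ for which $D(S)$ is left
Noetherian.

After discarding redundant holes, we may assume in \eqref{eq:holes} that all
$\b_i$ lie in $S_c$ and that no hole contains another. The standard expression
of \cite{STa} has these properties. We choose $M$ in \eqref{eq:M} for this
expression. Number the holes so that $\tau_j$ is a facet exactly when $j\leq l$,
and put
$$
\tS:=S_c\setminus\bigcup_{j=1}^l(\b_j+L_{\tau_j}),
\qquad
J(i):=\{j\leq l\,:\,X_i\subseteq X_j\}.
$$
For $S=\N A$, the set $\tS$ is the $S_2$-closure considered in \cite{STa}. The
inclusion $X_i\subseteq X_j$ means that $\tau_i\subseteq\tau_j$ and
$\b_i-\b_j\in K\tau_j$. So the condition proposed by Saito and Takahashi reads
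\begin{equation}
\label{eq:cond}
\bigcap_{j\in J(i)}\tau_j=\tau_i\qquad\text{for all $i$},
\end{equation}
where an empty intersection is $C$. For $i\leq l$ the equality is automatic.

\begin{lemma}[{cf. \cite[Lemma 7.1]{STa}}]
\label{lem:inclusion}
The ring $D(S)$ is a subring of $D(\tS)$.
\end{lemma}

\begin{proof}
Let $t^{-\b}f(s)\in D(S)$ and $\x\in\tS\setminus(\b+\tS)$. By the definition of
$\tS$, there is a facet $\sigma$ such that $\x+L_\sigma$ misses $\b+\tS$. Then
$f$ vanishes on $S\cap(\x+L_\sigma)$ by \eqref{eq:member}, and hence at $\x$ by
Lemma \ref{lem:dense}. Now apply \eqref{eq:member} to $\tS$.
\end{proof}

\subsection{A Sufficient Condition}

\begin{proposition}
\label{prop:suff}
If \eqref{eq:cond} holds, then $D(S)$ is left Noetherian, and $D(\tS)$ is a
Noetherian left $D(S)$-module.
\end{proposition}

\begin{proof}
It is enough to show that every graded left $D(S)$-submodule of $D(\tS)$ is
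finitely generated. For then $D(S)$ is left Noetherian by
Lemma \ref{lem:inclusion} and Proposition \ref{prop:graded}, and $D(\tS)$ is
finitely generated over it.

If this fails, there are $P_n=t^{-\a_n}f_n(s)\in D(\tS)$ $(n\geq1)$ with
$P_n\notin\sum_{m<n}D(S)P_m$ for all $n$. We may assume that the $\a_n$ are as
in Lemma \ref{lem:subseq}. Keep the notation $S_n$ and $V_n^\sigma$, and put
$$
W_n^\sigma:=V_n^\sigma\setminus\{F_\sigma(\a_n+\b_j)\,:\,\tau_j=\sigma\}.
$$
By \eqref{eq:M},
\begin{equation}
\label{eq:nested2}
\begin{aligned}
&W_0^\sigma\supseteq V_1^\sigma\supseteq W_1^\sigma\supseteq
V_2^\sigma\supseteq W_2^\sigma\supseteq\cdots
&&\text{if $\sigma\in\cF_+$},\\
&V_1^\sigma\subseteq V_2^\sigma\subseteq\cdots
&&\text{if $\sigma\notin\cF_+$}.
\end{aligned}
\end{equation}
This time we define
$$
p_n:=\prod_{\sigma\in\cF_+}\ \prod_{k\in W_0^\sigma\setminus W_n^\sigma}
(F_\sigma-k),
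\qquad
h_n:=\prod_{\sigma\in\cF_+}\ \prod_{k\in V_n^\sigma\setminus W_n^\sigma}
(F_\sigma-k).
$$

First, $p_n$ divides $f_n$. Let $k\in W_0^\sigma\setminus W_n^\sigma$. There is
$\x\in\Z^d$ with $F_\sigma(\x)=k$ such that $\x+L_\sigma$ misses $\a_n+\tS$: any
$\x$ with $F_\sigma(\x)=k$ will do if $k\notin V_n^\sigma$, and otherwise we
take a suitable $\a_n+\b_j$ with $\tau_j=\sigma$. By \eqref{eq:member}, $f_n$
vanishes on $S\cap(\x+L_\sigma)$. Since $k\in W_0^\sigma$, Lemma \ref{lem:dense}
shows that this set is dense in the hyperplane $F_\sigma=k$. Thus $f_n=p_ng_n$
with $g_n\in K[s]$.

Second, we claim that
\begin{equation}
\label{eq:key2}
(p_n/p_m)h_m\in\I(S_m\setminus S_n)\qquad(1\leq m<n).
\end{equation}
By \eqref{eq:nested2}, this polynomial is the product of the $F_\sigma-k$ with
$\sigma\in\cF_+$ and $k\in V_m^\sigma\setminus W_n^\sigma$. So, given
$\x\in S_m\setminus S_n$, we need a facet $\sigma\in\cF_+$ with
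$F_\sigma(\x)\notin W_n^\sigma$. If $F_\sigma(\x)\notin V_n^\sigma$ for some
$\sigma$, that facet works by \eqref{eq:nested2}.

Otherwise $\x-\a_n$ lies in a hole $\b_i+L_{\tau_i}$, and $i$ is moving because
$\x-\a_m\in S$. For every facet $\sigma\supseteq\tau_i$ we have
$$
F_\sigma(\b_i)=F_\sigma(\x-\a_n)\in F_\sigma(\a_m-\a_n)+F_\sigma(S),
$$
so $\sigma\notin\cF_-$ by \eqref{eq:M}. Hence, for large $N$, the vector
$\c=\a_n-\a_m+N\u_{\tau_i}$ lies in $C$. It is not in $\tau_i$, as $i$ is
moving. By \eqref{eq:cond}, there is $j\in J(i)$ with $\c\notin\tau_j$. For
$\sigma=\tau_j$ we get $F_\sigma(\a_n-\a_m)=F_\sigma(\c)>0$, so
$\sigma\in\cF_+$. Moreover $\x-\a_n\in X_j$, so
$F_\sigma(\x)=F_\sigma(\a_n+\b_j)\notin W_n^\sigma$. This proves
\eqref{eq:key2}.

Finally, for $\sigma\in\cF_+$ the sets $V_n^\sigma\setminus W_n^\sigma$ are
pairwise disjoint, and a prime ideal contains $F_\sigma-k$ for at most one $k$.
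So Lemma \ref{lem:ass} applies to the ideals $h_nK[s]$, and
$g_n\in\sum_{m<n}g_mh_mK[s]$ for some $n$. Multiplying by $p_n$ and using
\eqref{eq:key2}, we obtain $f_n=\sum_{m<n}q_mf_m$ with
$q_m\in\I(S_m\setminus S_n)$. By \eqref{eq:member},
$$
P_n=\sum_{m<n}t^{-\a_n}q_m(s)t^{\a_m}\cdot P_m\in\sum_{m<n}D(S)P_m,
$$
a contradiction.
\end{proof}

\subsection{A Necessary Condition}

The first assertion below is \cite[Theorem 7.8]{STa} when $S=\N A$. We follow
the idea used there of taking operators whose degrees run along a ray.

\begin{proposition}
\label{prop:nec}
If \eqref{eq:cond} fails, then $D(S)$ is not left Noetherian, and the left
$D(S)$-module $D(\tS)/D(S)$ is not Noetherian.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:cond} fails for $i$. Then some
$\e\in A\setminus\tau_i$ lies in $\tau_j$ for all $j\in J(i)$. For large $N$,
the set $\b_i+N\u_{\tau_i}+\N(A\cap\tau_i)$ lies in $S_c\setminus S$ and is
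dense in $X_i$. Choose a point $\b$ in it that belongs to $X_j$ only when
$X_i\subseteq X_j$. Any hole containing $\b$ then contains the $i$th hole, and
so it is the $i$th hole.

If $\e\in\tau_j$, then $j\neq i$, and no point $\b+n\e$ lies in the $j$th hole.
If $\e\notin\tau_j$, at most one such point does. Also $\b+n\e\in S_c$ for large
$n$. After replacing $\e$ by a positive multiple, we therefore have
\begin{equation}
\label{eq:ray}
\b\notin S,\qquad \b+n\e\in S\quad(n\geq1).
\end{equation}

Fix $n\geq1$, and let $\x\in(-n\e+\tS)\setminus\tS$. If $\x\notin S_c$, then for
some $\sigma$ the number $F_\sigma(\x)$ belongs to the finite set
$F_\sigma(-n\e+S)\setminus F_\sigma(S)$, which does not contain $F_\sigma(\b)$.
Otherwise $\x\in\b_j+L_{\tau_j}$ for some $j\leq l$. Then $\x+n\e\in\tS$ forces
$\e\notin L_{\tau_j}$, so $j\notin J(i)$ and $\b\notin X_j$. Thus
$(-n\e+\tS)\setminus\tS$ is covered by finitely many hyperplanes that miss $\b$.
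Let $f_n$ be the product of their equations. Then
$P_n:=f_n(s)t^{-n\e}\in D(\tS)$ by \eqref{eq:member}.

Put $P_0=1$ and $E_n=\sum_{m=0}^nD(S)P_m$. By \eqref{eq:ray}, every operator in
$E_{n-1}$ sends $t^{\b+n\e}$ into $K[S]$, whereas
$P_n(t^{\b+n\e})=f_n(\b)t^\b\notin K[S]$. Hence
$$
D(S)=E_0\subsetneq E_1\subsetneq E_2\subsetneq\cdots\subseteq D(\tS),
$$
and $D(\tS)/D(S)$ is not Noetherian.

For $j>l$, the affine space $X_j+K\e$ has dimension less than $d$. Let
$q\in K[s]$ be a nonzero polynomial vanishing on all these spaces. For
$\x\in S$, the element $P_nq(s)(t^\x)$ of $K[\tS]$ is a scalar multiple of
$q(\x)t^{\x-n\e}$, and $q(\x)=0$ whenever $\x-n\e\in\tS\setminus S$. Thus
$P_nq\in D(S)$ for all $n\geq0$. Since $D(\Z^d)$ is a domain, the $E_nq$ form a
strictly increasing chain of left ideals of $D(S)$.
\end{proof}

We can now prove \cite[Conjecture 7.9]{STa}, which is the case $S=\N A$ of the
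next theorem. Let $D(\tS,S)$ be the set of operators in $D(\Z^d)$ that map
$K[\tS]$ into $K[S]$. It is a left ideal of $D(S)$.

\begin{theorem}
\label{thm:left}
For an admissible set $S$, the following conditions are equivalent.
\begin{enumerate}
\item[{\rm (1)}] The ring $D(S)$ is left Noetherian.
\item[{\rm (2)}] The left $D(S)$-module $D(\tS)/D(\tS,S)$ is Noetherian.
\item[{\rm (3)}] The left $D(S)$-module $D(\tS)/D(S)$ is Noetherian.
\item[{\rm (4)}] Condition \eqref{eq:cond} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:suff}, (4) implies (1) and (2). The module in (3) is a
quotient of the module in (2), so (2) implies (3). By
Proposition \ref{prop:nec}, each of (1) and (3) implies (4).
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorems 6.12 and 7.3]{STa} each imply \eqref{eq:cond}
(cf. \cite[Remark 7.10]{STa}), so Theorem \ref{thm:left} contains both results.
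Unlike \cite{STa}, we have not assumed that $K$ is algebraically closed or that
$C$ is strongly convex.
\end{remark}

\end{document}
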